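# Order down to the roughening point of the triangular Ising antiferromagnet in a field from a two-replica chessboard estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-sublattice phase of the triangular Ising antiferromagnet in a field $h$ is expected to extend, as $T\to0$, to the Kosterlitz-Thouless (KT) point of the ground-state ensemble, located at a finite value of $H=h/T$. Numerical determinations of the phase boundary stop at $H\simeq0.41$, well above that point. The remaining interval has been bridged only by renormalization-group arguments. We prove that order survives at positive temperature at every $H$ for which the ground-state height model has a positive step free energy $\tau$. It does so for all $J/T\ge H/6+(1+o(1))\ln(1/\tau)$ as $\tau\to0$. In this region there are exactly three extremal periodic Gibbs states, with exponentially decaying correlations. We also prove that $\tau$ vanishes continuously at the roughening field. If $\tau$ has the KT form, our bound on the critical line is a square root, which forces a vertical tangent.

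## I. Introduction

The ground states of many frustrated magnets can be represented as the configurations of a surface, with critical phases corresponding to rough surfaces and ordered phases to flat ones. Thermal excitations are dislocations of this surface. They make the height multivalued, so it is not automatic that a zero-temperature phase diagram describes the limit of low temperatures.

The triangular Ising antiferromagnet in a field is the standard example [1–3]. Its ground-state ensemble roughens at a reduced field $H=h/T$ estimated as $0.266(10)$ from transfer matrices [4]. Qian, Wegewijs and Blöte [5] asked whether the finite-temperature transition line reaches this point. They argued from renormalization equations that it does, with a square-root singularity. Nyckees, Rufino, Mila and Colbois [6] used a $C_3$-symmetric corner transfer matrix algorithm to follow the line down to $T/J=0.25$, where $H_c=0.41(1)$. They also obtained $0.305(6)$ as an upper estimate of the roughening field. The algorithms have since been developed further [7], but to our knowledge the line has not been extended. The obstacle is a correlation length that grows exponentially with $J/T$.

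Contour expansions around the three ordered configurations need a large $H$, so they do not reach this region either. We combine two nonperturbative tools instead. The first is the exchange of clusters between two replicas, due to van den Berg [8] and developed for height functions by Sheffield [9]. The second is the chessboard estimate [10,11], which Hadas and Peled extended to periodic Gibbs states [12] and He to products of such states [13]. Related ideas appear in Ref. [14], which links level lines of the six-vertex model to the free energy of a tilt, and in Lammers' dichotomy for another class of height functions [15]. Those two works concern surfaces without dislocations.

In this paper, we prove that for every $\gamma>0$ there is a constant $C_\gamma$ such that the magnet is ordered whenever

$$
(H_{KT}+\gamma)\,T\;\le\; h\;\le\; 6J-C_\gamma T . \tag{1}
$$

Here $H_{KT}$ is the roughening field, defined by the vanishing of the step free energy. Section II introduces the model and this definition. Section III develops the two-replica estimates. Section IV applies them to the constrained model, to positive temperatures and to the phase diagram. Section V discusses what remains open.

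## II. The model

We work with the reduced Hamiltonian

$$
\mathcal H=K\sum_{\langle x,y\rangle}\sigma_x\sigma_y-H\sum_x\sigma_x,\qquad K=J/T>0,\quad H\ge0 .
$$

A *defect* is an elementary triangle with three equal spins. Up to a constant, the Boltzmann weight is $e^{H\sum\sigma_x}$ times $e^{-2K}$ per defect. Configurations without defects are called ground states. They form the constrained model $K=\infty$.

A Gibbs state is periodic if it is invariant under a finite-index group of translations. We call the model *ordered* if every periodic Gibbs state is a mixture of three distinct extremal states, which are translates of each other and have the $\sqrt3\times\sqrt3$ period lattice. We say that the correlation length is at most $\xi$ if, in each of these states,

$$
|\langle FG\rangle-\langle F\rangle\langle G\rangle|\le C\,n\,e^{-d/\xi}
$$

for all observables $|F|,|G|\le1$ with supports at distance $d$, where $F$ depends on $n$ spins. Throughout, $c$ and $C$ are positive absolute constants whose values may change.

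Let $e_1,e_2,e_3$ be unit lattice vectors with sum zero and $e_1$ horizontal. Label the sublattices by $s(x)\in\mathbb Z_3$, with $s(x+e_i)=s(x)+1$. A ground state on a simply connected region corresponds to a height function [2], unique up to a multiple of 6, such that

$$
u(x+e_i)-u(x)\in\{1,-2\},\qquad u(x)\equiv s(x) \pmod 3,\qquad \sigma_x=(-1)^{u(x)} .
$$

The field breaks the symmetry $u\to u+3$. It preserves the maps $S_iu(x)=u(x+e_i)+2$, which satisfy

$$
u\le S_iu\le u+3,\qquad u-3\le S_i^{-1}u\le u,\qquad S_3S_2S_1u=u+6 . \tag{2}
$$

By a *pressure* we mean the limit of $\ln Z$ per site, with free boundaries, on parallelograms whose sides tend to infinity. For nonnegative periodic local weights, cutting a region gives an upper bound on $Z$, up to a factor exponential in the length of the cut. By the usual subadditivity argument, the limit exists in $[-\infty,\infty)$, does not depend on the shape, and is upper semicontinuous in the weights.

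Let $p_K$ be the pressure at coupling $K$. Let $p(a)$ be that of the constrained model with an additional weight $e^{aX}$, where

$$
X(u)=\sum_x\,[u(x+e_1)-u(x)]=-\tfrac12\sum_x(1+3\sigma_x\sigma_{x+e_1}) .
$$

Then $p_K\ge p(0)\ge H/3$, and $p_K\to p(0)$ as $K\to\infty$ by semicontinuity.

We also have $p(a)\ge p(0)$. Indeed, with one such field for each direction $e_i$, the pressure is convex and cyclically symmetric. Three equal fields have no effect, because the increments around a triangle sum to zero.

We define

$$
\Psi(a)=\max\{p(a),p(-a)\}-p(0),\qquad \tau(H)=2\sup\{a\ge0:\Psi(a)=0\}.
$$

The function $\Psi$ is nondecreasing in $a\ge0$ and continuous in $(a,H)$. A step of height 2 crossing the rows changes $X$ by $\pm2$ per row. Thus $\tau$ is the free energy per row of the cheaper of the two kinds of step. It is positive when the equilibrium crystal shape has a facet at zero slope [3], which is the string-density plateau of Ref. [16]. The roughening field is

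$$
H_{KT}=\sup\{H\ge0:\tau(H)=0\}. \tag{3}
$$

In the Coulomb-gas description [3], this is the point where the spin exponent reaches $\eta=4/9$, which Refs. [4,6] locate numerically. Our proofs do not use that description.

## III. Two-replica method

Take two independent configurations $\sigma,\sigma'$ and their overlap $q_x=\sigma_x\sigma'_x$. Each triangle has zero or two bonds across which $q$ changes. The dual edges therefore form nonbranching curves, which we call *walls*. The sites along either side of a wall form a lattice path.

Where both replicas have height functions $u,v$, the integer $D=(u-v)/3$ changes by at most one across a bond, and $q=(-1)^D$. Hence $D$ is constant on connected sets of constant $q$, and the walls are its level lines.

### A. Exchange of replicas

Walls of alternating orientation produce no tilt, so $\tau$ does not obviously control them. The following lemma converts each wall into a step. Write $Z^a(N,M)$ for the partition function defining $p(a)$, on the rectangle with rows $1,\dots,M$ and abscissas in $[0,N)$.

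**Lemma 1.** *Let $n$ be even. Let $I_1,\dots,I_n\subset[0,N)$ be intervals, numbered from right to left, at distance at least 10 from each other and from $0$ and $N$. Let $Y$ be the total weight of the pairs of ground states in which, for every $j$, a wall runs from row $1$ to row $M$ through triangles with abscissas in $I_j$. Then, for $a\ge0$,*

$$
Y\le C_N\,e^{-2anM}\max_{|k|\le n}Z^{a}(N+k,M)\,Z^{-a}(N-k,M), \tag{4}
$$

*where $C_N$ does not depend on $M$.*

*Proof.* Normalize $u,v$ to lie in $\{0,\dots,5\}$ at the lower left site. The two sides of wall $j$ are paths $P_j,P_j'$ from bottom to top, with

$$
u-v=6m_j\ \text{ on }P_j,\qquad u-v=6m_j+3\epsilon_j\ \text{ on }P_j',\qquad \epsilon_j=\pm1 .
$$

The paths meet the bottom row, so $|m_j|\le N$. At the cost of a factor $C_N$ we may fix all $m_j$ and $\epsilon_j$.

For each $j$, let $F_j$ be either of the weight-preserving maps

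$$
v\mapsto v+6m_j,\qquad v\mapsto S_1^{\epsilon_j}v+6m_j .
$$

They raise the heights by $f_j=6m_j$ and $f_j=6m_j+2\epsilon_j$, respectively. The second also moves the rectangle sideways by one unit. For either choice, Eq. (2) gives

$$
\epsilon_j(u-F_jv)\le0\ \text{ on }P_j,\qquad \epsilon_j(u-F_jv)\ge0\ \text{ on }P_j' . \tag{5}
$$

Given two height functions on rectangles with the same rows, call a site a disagreement if they differ there or if only one is defined. Let $\mathcal C$ be the union of the disagreement clusters that contain the rightmost site of some row of either rectangle. The *exchange* swaps the two functions on $\mathcal C$.

Suppose that $\mathcal C$ stays away from the left edges. The result is then a pair of height functions, because the two agree at every site bordering $\mathcal C$. The total weight and the left edges are unchanged. The right edges are interchanged, together with the heights on them. Since $\mathcal C$ is unchanged, the exchange is its own inverse.

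For $j=1,\dots,n$ in turn, apply $F_j$ to the second function, perform the exchange, and apply $F_j^{-1}$ to the second function. We check inductively that $\mathcal C$ never extends to the left of $I_j$ at step $j$.

At that step both right edges have abscissa at least $N-j$, so they lie to the right of $I_j$. Earlier steps have changed nothing within distance one of $I_j$, so Eq. (5) still holds. Along a disagreement path in the common domain, $u-F_jv$ is a nonzero multiple of 3 that changes by at most 3 per bond. It therefore has a fixed sign. A path passing across $I_j$ would meet both $P_j$ and $P_j'$, contradicting Eq. (5).

For a fixed choice of the $F_j$, the composition of the $n$ steps is thus injective and preserves the weight. The final widths are $N+k$ and $N-k$, with $|k|\le n$ determined by that choice.

Let $r,r'$ be the sums of the heights on the two right edges. Step $j$ acts as

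$$
(r,r')\mapsto(r'+Mf_j,\;r-Mf_j).
$$

Now $X$ is the sum of the heights on the right edge minus that on the left edge. Since $n$ is even, the composition changes $X(u)-X(v)$ by $2M\sum_j(-1)^jf_j$.

Take the two choices of $(F_j)$ that maximize and minimize this sum. The resulting values of $X(u)-X(v)$ differ by $4nM$. For every initial pair, either the first is at least $2nM$ or the second is at most $-2nM$. The indicators of these two conditions are bounded by $e^{-2anM}e^{\pm a[X(u)-X(v)]}$. Summing over the images of the two injections gives Eq. (4). ∎

### B. Chessboard estimate for triangular blocks

The weights are reflection positive across lattice lines in three directions. The usual proof of the chessboard estimate uses orthogonal mirrors on a torus [11], so we give a direct proof for this geometry.

Tile the plane along lattice lines by closed equilateral triangles of side $\ell$, called *blocks*. There are $\ell^2/2$ sites per block. Reflections in the sides carry a reference block onto any other in a unique way. We use them to transport two-replica events from the reference block to all blocks.

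**Lemma 2.** *Let $K<\infty$. Let $E_i$ be finitely many events on the reference block. Suppose that the two-replica pressure with $E_i$ imposed on every block is at most $2p_K+(2/\ell^2)\ln z_i$, with $z_i>0$. Then, in any product of two periodic Gibbs states and for distinct blocks $B_j$,*

$$
\mathbb P\big(E_{i_j}\text{ occurs on }B_j\text{ for all }j\big)\le\prod_jz_{i_j}. \tag{6}
$$

*In a rhombus of side $L$ with free boundaries, the same bound holds with a prefactor $e^{O(L)}$, uniformly in the choice of blocks and indices.*

*Proof.* Add the sure event to the list, with $z=1$. A *pattern* assigns an index to each block. For a periodic pattern, let $\pi$ be the pressure with a factor $\mathbf 1_{E_i}/z_i$ on each block of index $i$. Constant patterns have $\pi\le2p_K$ by assumption. We first extend this to all periodic patterns.

Cut a rectangle of width $N$ into horizontal layers of blocks. Let $A_y$ be the nonnegative transfer matrix of layer $y$, with half of the field weight assigned to each of its boundary rows. Then

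$$
Z\le e^{O(N)}\prod_y\|A_y\|,\qquad \|A_y\|^{2m}\le \mathbf 1^{T}(A_yA_y^{T})^m\mathbf 1 , \tag{7}
$$

where $\mathbf 1$ is the vector of ones. The matrix $A_y^T$ describes the mirror image of the layer. Let $m\to\infty$ and then $N\to\infty$. Only finitely many kinds of layer occur, so repeated reflection of one of them generates a pattern whose $\pi$ is at least as large. The same operation is available in all three directions.

In the new pattern, the index of a block depends only on the abscissa of its center. The pattern is thus described by a periodic word $i_1i_2i_3\cdots$. Along a layer inclined at $60^\circ$, the abscissas of successive centers advance alternately by $0$ and $\ell/2$. Such a layer therefore reads $i_1i_1i_2i_2i_3i_3\cdots$.

Each repetition of the operation in a new direction doubles every letter in this way, and does not decrease $\pi$. After $k$ repetitions, the pattern consists of constant stripes of width $2^{k-1}\ell$. Cutting the stripes into squares gives $\pi\le2p_K+o(1)$ as $k\to\infty$, as claimed.

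Next, take any pattern on a rhombus $\Lambda$ of side $L$. Repeat it periodically, with unconstrained corridors of bounded width between the copies. Since $K<\infty$, joining the copies changes the weight by at most a factor $e^{O(L)}$ per copy. The bound on $\pi$ then gives

$$
Z_\Lambda(\text{pattern})\le e^{2p_K|\Lambda|+O(L)} .
$$

The unconstrained two-replica partition function is at least $e^{2p_K|\Lambda|-O(L)}$. This proves the finite-volume statement. It also holds in any product of Gibbs states, since boundary conditions change probabilities by at most a factor $e^{O(L)}$.

Finally we remove the prefactor, in the spirit of Refs. [12,13]. Let $F$ be the event in Eq. (6) and $z$ the right-hand side. Place $m$ translates $F_1,\dots,F_m$ on disjoint sets of blocks in $\Lambda$, with $m$ of order $L^2$. Use translations that preserve both states and belong to the reflection group. For $t>0$, Jensen's inequality and an expansion of the product give

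$$
(1+t)^{m\mathbb P(F)}\le\mathbb E\prod_{i=1}^m(1+t\mathbf 1_{F_i})\le e^{O(L)}(1+tz)^m .
$$

Letting $L\to\infty$ and then $t\to0$ yields $\mathbb P(F)\le z$. ∎

For a first application, take $\ell=1$ and the event that a given replica has a defect. Imposed everywhere, it forces that replica to be uniform, and the pressure is $p_K+H-4K$. Since $p_K\ge H/3$, we may take

$$
z_{\rm def}=e^{H/3-2K}. \tag{8}
$$

### C. Coarse graining

Fix a positive integer $w$ and set $\ell=24w$. A *crossing* is a piece of wall that joins two parallel lattice lines $w$ rows apart and stays between them. For bonds $b,b'$ of the reference block, let $E_{bb'}$ be the event that the block has no defect in either replica and contains a crossing from $b$ to $b'$. There are at most $9\ell^4$ such events.

**Lemma 3.** *For every $a\ge0$ and $K<\infty$, the events $E_{bb'}$ satisfy the hypothesis of Lemma 2 with*

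$$
z_{\rm wall}=\exp\!\big[\ell^2\Psi(a)-aw/3\big]. \tag{9}
$$

*Proof.* When $E_{bb'}$ is imposed on every block, there are no defects at all. Along each horizontal line of the tiling, the images of the three sides of the reference block occur cyclically. In each horizontal layer, every third upward block therefore has horizontal images of $b$ and $b'$. These blocks are translates of each other by $3\ell e_1$.

In a rectangle of width $N$, each layer thus contains a strip of height $w$ with $n=N/(3\ell)-O(1)$ crossings. They have prescribed endpoints and lie in well-separated intervals. We may take $n$ even. Keep these crossings and the absence of defects, and drop all other conditions. Cut the rest of the layer into strips of height one.

Let $A$ be the transfer matrix of one of these strips, of height $k$ and with $n$ prescribed crossings, where $n=0$ is allowed. In $(AA^T)^m$, the crossings join their mirror images and form $n$ walls across the whole rectangle. Lemma 1 and the second inequality of Eq. (7) give, as $m\to\infty$,

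$$
\ln\|A\|\le k\,\big[\,2N\big(p(0)+\Psi(a)\big)-2an+o(N)\big].
$$

Multiplying over the strips bounds the pressure by $2p(0)+2\Psi(a)-2aw/(3\ell^2)$. Equation (9) follows from $p(0)\le p_K$. ∎

Now tile the plane by closed rhombi spanned by $we_1$ and $we_2$, called *cells*. Let $Q^+$ be the union of a cell $Q$ and its eight neighbors. Call $Q$ *bad* if $Q^+$ contains a crossing or a defect of either replica, and *good* otherwise.

Fix an absolute constant $\varepsilon>0$, small enough for the counting arguments of Sec. IV. Define $\delta$ by $(2\sqrt\delta)^{1/576}=\varepsilon$.

**Lemma 4.** *Suppose that $K<\infty$ and that, for some $a>0$,*

$$
9\ell^4\exp\!\big[\ell^2\Psi(a)-aw/3\big]<\delta, \tag{10}
$$

$$
2\ell^2e^{H/3-2K}\le\delta . \tag{11}
$$

*Then, in any product of two periodic Gibbs states and for every finite set $\mathcal A$ of cells,*

$$
\mathbb P(\text{all cells of }\mathcal A\text{ are bad})\le\varepsilon^{|\mathcal A|}. \tag{12}
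$$

*In a rhombus of side $L$ with free boundaries, this holds with a prefactor $e^{O(L)}$ for cells farther than $2\ell$ from the boundary.*

*Proof.* Fewer than $12w=\ell/2$ lattice lines meet the interior of $Q^+$. After a uniformly random lattice translation of the block tiling, $Q^+$ therefore lies in a single block with probability at least $1/2$. Choose a translation for which this holds for at least half of $\mathcal A$.

A block contains at most $\ell^2/(2w^2)=288$ cells. The event in Eq. (12) thus requires $k\ge|\mathcal A|/576$ specified blocks each to contain a defect, or to be defect-free and contain a crossing.

There are $2^k$ ways to assign these two alternatives, and in each assignment at least $k/2$ blocks share one of them. Sum over the positions of their defects, or over the endpoints of their crossings, and apply Lemma 2 with Eq. (8) or (9). The probability is at most $2^k\delta^{k/2}\le\varepsilon^{|\mathcal A|}$. ∎

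Condition (10) involves only the constrained model. It holds with

$$
w=\big\lceil A_0\,a^{-1}\ln(1/a)\big\rceil\qquad\text{whenever}\qquad 0<a\le\tfrac16,\quad \Psi(a)\le\frac{c_0\,a^2}{\ln(1/a)} . \tag{13}
$$

Here $A_0$ is a large absolute constant and $c_0=1/(6912A_0)$. Indeed, these choices give $\ell^2\Psi(a)\le aw/6$. The left side of Eq. (10) is then at most $9(48A_0)^4a^{A_0/6-8}$, which is below $\delta$ for large $A_0$.

## IV. Results

### A. Constrained model

We first show that a weak response to a single small tilt field already implies a facet.

**Theorem 1.** *(i) If $\Psi(a)\le c_0a^2/\ln(1/a)$ for one $a\in(0,1/6]$, then $\tau$ is bounded away from zero in a neighborhood of $H$. In particular, this holds whenever $\tau(H)>0$.*

*(ii) We have $\tau(0)=0$ and $\liminf_{H\to\infty}\tau(H)>0$, so $0\le H_{KT}<\infty$.*

*(iii) We have $\tau(H_{KT})=0$, and $\tau(H)\to0$ as $H\to H_{KT}$.*

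*Proof.* We show that Eq. (10) implies

$$
\tau\ge1/(3w^2). \tag{14}
$$

Take a pair of ground states on a rhombus $\Lambda$ of side $L$. The difference $X(u)-X(v)$ is three times the signed number of horizontal bonds crossed by walls. A closed wall crosses each row equally often upward and downward, and contributes zero. All other walls end on the boundary.

Let $\mathcal A$ consist of the cells met by these open walls, together with the $O(L)$ cells within distance $2\ell$ of the boundary. This set is connected and contains a fixed corner cell. Each cell has at most $2w^2$ horizontal bonds, so $|X(u)-X(v)|\le6w^2|\mathcal A|$. Every cell $Q$ of $\mathcal A$ away from the boundary is bad, because a wall that meets $Q$ and leaves $Q^+$ contains a crossing in $Q^+$.

There are at most $C^k$ possible sets $\mathcal A$ with $k$ cells. Put $a'=1/(6w^2)$ and take any finite $K$ satisfying Eq. (11). The finite-volume form of Lemma 4 gives

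$$
Z^{a'}_\Lambda Z^{-a'}_\Lambda\le e^{2p_K|\Lambda|+O(L)}\sum_k(Ce\varepsilon)^k .
$$

The series converges because $\varepsilon$ is small. Letting $L\to\infty$ and then $K\to\infty$ gives $p(a')+p(-a')\le2p(0)$. Both terms on the left are at least $p(0)$, so $\Psi(a')=0$. This is Eq. (14).

Part (i) follows from Eq. (13), since the strict inequality (10) persists under small changes of $H$.

For (ii), at $H=0$ the constrained model is the honeycomb dimer model with weights $(e^{-3a},1,1)$. Its exact solution [1,2] gives $p'(a)=1-(6/\pi)\arcsin(e^{-3a}/2)$ near $a=0$. Hence $\tau(0)=0$.

For large $H$, note that the field weight equals $e^{H/3}$ per site times $e^{-H/3}$ per triangle with two down spins, up to boundary terms. Forbidding these triangles leaves three configurations, all of zero slope. Upper semicontinuity gives $\limsup_{H\to\infty}[p(\pm1/6)-H/3]\le0$, so $\Psi(1/6)\to0$. Equations (13) and (14) then apply with a fixed $w$ for all large $H$.

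For (iii), the zeros of $\tau$ form a closed set by (i), so $\tau(H_{KT})=0$. Thus $\Psi(a)>0$ at $H_{KT}$ for each $a>0$. This persists for nearby $H$, where it implies $\tau(H)\le2a$. ∎

### B. Positive temperature

We now come to the main result.

**Theorem 2.** *There is an absolute constant $C_0$ with the following property. Suppose that $\tau(H)>0$, and set*

$$
t=\min\{\tau(H),\tfrac13\},\qquad \xi_0=\frac{C_0}{t}\,\ln\frac1t .
$$

*For every finite $K\ge H/6+\ln\xi_0$, the model is ordered and its correlation length is at most $\xi_0$.*

*Proof.* Use Eq. (13) with $a=t/2$, for which $\Psi(a)=0$. Then Eq. (10) holds with $w\le Ct^{-1}\ln(1/t)$. Equation (11) holds if $C_0$ is large. Sample $\sigma,\sigma'$ independently from any two periodic Gibbs states $\mu,\mu'$.

*One sign of the overlap percolates.* Let $Q$ be good. No wall joins opposite sides of a parallelogram made of cells of $Q^+$. By planar duality, each such parallelogram is traversed in both directions by paths of constant $q$. Transverse paths intersect, so all these paths belong to one cluster. This cluster traverses $Q$ in both directions and separates $Q$ from the outside of $Q^+$. The clusters of adjacent good cells intersect.

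By Eq. (12) and the Peierls argument, the good cells almost surely have a unique infinite component. Its holes are finite, and the probability that a given cell lies in a hole of diameter at least $k$ cells is at most $Ce^{-ck}$. The clusters of the infinite component join into an infinite cluster, whose sign we call $q_\infty$.

A path of the opposite sign either stays in one set $Q^+$ or stays in one hole. Hence

$$
\mathbb P\big(x\text{ is joined to distance }d\text{ by a path with }q=-q_\infty\big)\le Ce^{-cd/w}. \tag{15}
$$

*A relative translation changes this sign.* Let $\theta_0,\theta_1,\theta_2$ be the shifts of a spin configuration induced by the identity, $S_1$ and $S_2S_1$. Let $q_\infty^{(j)}$ be the percolating sign of the pair $(\sigma,\theta_j\sigma')$. We claim that, almost surely,

$$
q_\infty^{(0)},\ q_\infty^{(1)},\ q_\infty^{(2)}\ \text{ are not all equal.} \tag{16}
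$$

Lemma 4 applies to each of the three pairs. The cells that are bad for at least one pair obey Eq. (12) with $3\varepsilon^{1/3}$ in place of $\varepsilon$. Almost surely, some cell $Q$ therefore belongs to all three infinite components.

Choose heights $u,v$ for $\sigma,\sigma'$ on $Q^+$. On $Q$, put

$$
v_0=v,\qquad v_1=S_1v,\qquad v_2=S_2S_1v,\qquad v_3=v+6 .
$$

The function $(u-v_j)/3$ has a constant value $d_j$ on the constant-overlap paths that traverse $Q$. We have $q_\infty^{(j)}=(-1)^{d_j}$ and $d_3=d_0-2$.

A path for $j$ meets a transverse path for $j+1$. At a common site, Eq. (2) gives $d_j-d_{j+1}\in\{0,1\}$. If $d_0,d_1,d_2$ had the same parity, they would be equal, and then $d_3\ge d_0-1$. This contradiction proves Eq. (16).

*There are exactly three states.* We use two standard facts [17]. Every Gibbs state has a unique decomposition into extremal states, and a product of two extremal states is trivial on tail events. We also use van den Berg's theorem [8]: two Gibbs states of the same nearest-neighbor model coincide if independent samples almost surely have no infinite path of disagreement.

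The event $q_\infty=+1$ is the absence of such a path, which is a tail event. For almost every pair $(\nu,\nu')$ of extremal components of $(\mu,\mu')$, the three signs in Eq. (16) are therefore deterministic. At least one is positive, so

$$
\nu\in\{\theta_0\nu',\theta_1\nu',\theta_2\nu'\}. \tag{17}
$$

First take $\mu=\mu'$ translation invariant. Fixing a typical $\nu'$ shows that the decomposition of $\mu$ is carried by at most three states. Translations permute its atoms, so any atom $\nu_0$ is periodic.

Next take $\mu'=\nu_0$ and any periodic $\mu$. Equation (17) shows that $\mu$ is a mixture of the $\theta_j\nu_0$. The extremal periodic states thus form a single translation orbit, with a common period lattice $\Gamma$ of index at most three.

Rotation by $60^\circ$ permutes these states, so it preserves $\Gamma$. Index one is impossible, because the three signs for $\nu_0\times\nu_0$ would then be equal. No sublattice of index two is rotation invariant. The only invariant sublattice of index three is the $\sqrt3\times\sqrt3$ lattice. The model is therefore ordered.

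*Correlations decay exponentially.* In $\nu_0\times\nu_0$, the positive sign in Eq. (16) must be $q_\infty^{(0)}$, since $\theta_1\nu_0$ and $\theta_2\nu_0$ differ from $\nu_0$. So Eq. (15) bounds the disagreement clusters. Write

$$
\langle FG\rangle-\langle F\rangle\langle G\rangle=\tfrac12\,\mathbb E\big[(F(\sigma)-F(\sigma'))(G(\sigma)-G(\sigma'))\big].
$$

Swapping the replicas on the finite disagreement clusters that meet the support of $F$ preserves the product state. It reverses the sign of the integrand unless one of these clusters meets the support of $G$. By Eq. (15), the covariance is at most $Cne^{-cd/w}$ in absolute value. This gives the stated correlation length for large $C_0$. ∎

### C. Phase diagram

Let $K_c(H)$ be the infimum of the $K_0$ such that the model is ordered for all finite $K>K_0$. Let $T_c(h)$ be the supremum of the $T_0$ such that it is ordered at field $h$ for all $0<T<T_0$.

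**Corollary.** *The model is ordered throughout the region (1). In particular, $K_c(H)$ is finite for every $H>H_{KT}$, and*

$$
\limsup_{h\downarrow0}\frac{h}{T_c(h)}\le H_{KT}.
$$

*As $H\downarrow H_{KT}$,*

$$
K_c(H)\le\ln\frac1{\tau(H)}+\ln\ln\frac1{\tau(H)}+C. \tag{18}
$$

*Proof.* By Theorem 1 and compactness, $\tau$ is bounded away from zero on $[H_{KT}+\gamma,\infty)$. On this interval, Theorem 2 applies whenever $6K-H$ exceeds a constant $C_\gamma$. This is the region (1), and the bound on $T_c$ follows from it. Equation (18) follows from Theorem 2 and Theorem 1(iii). ∎

Equation (18) turns any lower bound on the ground-state step free energy into a bound on the finite-temperature line. Suppose that $\tau$ has the KT singularity [18], $\ln(1/\tau)\sim b\,(H-H_{KT})^{-1/2}$. Then

$$
K_c^{-1}(H)\ge\big(b^{-1}-o(1)\big)\sqrt{H-H_{KT}} . \tag{19}
$$

The boundary cannot then leave $H_{KT}$ with a finite slope in the $(H,K^{-1})$ plane. This last conclusion needs only the weaker assumption $(H-H_{KT})\ln(1/\tau)\to0$.

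## V. Discussion and Summary

We have proved that three-sublattice order survives at positive temperature over the whole faceted phase of the constrained model, however small the facet. This covers the fields between the roughening point and the last point $H_c=0.41(1)$ reached in Ref. [6]. The proof also classifies the periodic Gibbs states, bounds their correlation length, and excludes a jump of the step free energy at roughening.

The bound has the expected form at both ends of the line. At large $H$, it differs by an additive constant from the hard-hexagon asymptote $K_c\simeq H/6+\frac1{12}\ln\zeta_c$, where $\zeta_c=(11+5\sqrt5)/2$ [19]. Near $H_{KT}$, the renormalization argument of Ref. [5] gives $K_c\simeq\frac7{16}\ln\xi$, with $\xi\sim1/\tau$ the ground-state correlation length. Equation (18) has the same logarithm with coefficient 1. The difference arises because Eq. (8) uses the bare defect fugacity and ignores its scaling dimension $9/8$.

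The result is one-sided. We have not proved disorder below $H_{KT}$, nor that $H_{KT}>0$, nor the reverse of Eq. (19). The square root in Eq. (19) takes the KT form of $\tau$ as an input, whereas Theorems 1 and 2 and the Corollary are unconditional. The identification of definition (3) with the numerical criterion $\eta=4/9$ rests on the Coulomb-gas description. Order is established through the existence of three distinct states, without a lower bound on the sublattice magnetization. Finally, our constants are large and give no new numerical value of $H_{KT}$.

Two extensions seem natural. Including the renormalization of the defect fugacity in Lemma 4 could lower the coefficient in Eq. (18). A matching lower bound on $K_c$ would require control of the regime where defects unbind, and would complete the determination of the shape of the line.
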